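\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathtools,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\calO}{\mathcal{O}}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{theoremintro}{Theorem}

\title[Zariski's problem for tame covers]{Zariski's problem for tame covers via degenerations and theta characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, in every characteristic, the primitive permutation groups that are monodromy groups of tamely ramified maps from the generic curve of genus $g\geq 4$ to the projective line. The new cases are characteristics $2$ and $3$. We also find all degrees of tame maps on the generic curve of genus $g\geq 2$ in characteristic $2$. The least one is $2g+1$ for even $g$ and $2g+2$ for odd $g$. The covers are built by gluing a few explicit covers of small genus, and the dependence on the parity of $g$ comes from theta characteristics.
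\end{abstract}

\maketitle

\section*{Introduction}

A classical theorem of Zariski \cite{Zariski} says that a general complex curve $C$ of genus $g\geq 7$ has no map $C\to\PP^1$ with solvable monodromy group. \emph{Zariski's problem} asks which groups do occur. The essential case is that of indecomposable maps, whose monodromy group is a primitive subgroup of $S_n$, where $n$ is the degree.

Over $\CC$ the answer is known for $g\geq 4$. Work of Guralnick, Magaard, Neubauer and Shareshian, completed in \cite{GS}, shows that the group is either $S_n$ with $2n\geq g+2$, or $A_n$ with $n\geq 2g+1$. The symmetric groups occur by Brill--Noether theory, and Magaard and V\"olklein \cite{MV} showed that all these alternating groups occur as well.

Tame covers lift to characteristic zero, so the same list bounds the tame monodromy groups of the generic curve in characteristic $p$. However, there is no Riemann existence theorem to say which groups on the list survive. Bouw and Wewers \cite{BW} realized alternating groups in every characteristic. For $p\geq 5$ they recover the complex range, while for $p=2,3$ they give sufficient conditions on $n$ but not the exact range. We complete the classification. Put
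\[
\tau(g)\coloneqq\begin{cases} 2g+1 & \text{if $g$ is even,}\\ 2g+2 & \text{if $g$ is odd.}\end{cases}
\]

\begin{theoremintro}\label{intro groups}
Let $g\geq 4$. A primitive group $G\subseteq S_n$ is the monodromy group of a tame map from the generic curve of genus $g$ in characteristic $p$ to $\PP^1$ if and only if one of the following holds:
\begin{itemize}
\item $p\neq 2$, $G=S_n$ and $2n\geq g+2$;
\item $p\neq 2$, $G=A_n$ and $n\geq 2g+1$;
\item $p=2$, $G=A_n$ and $n\geq\tau(g)$.
\end{itemize}
\end{theoremintro}

Thus nothing is lost in characteristic $3$, although triple points are wild there. In characteristic $2$ simple ramification is wild, and the very existence of a tame map is not obvious. Schr\"oer \cite{Schroer} showed that the curves having a map with only triple ramification points fill a locus of dimension at least $\max\{2g-3,g\}$ in $\M_g$. Later, Sugiyama and Yasuda \cite{SY} proved that every curve over an algebraically closed field of characteristic $2$ has a tame map to $\PP^1$. For the generic curve we determine the possible degrees exactly.

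\begin{theoremintro}\label{intro degrees}
Let $C$ be the generic curve of genus $g\geq 2$ in characteristic $2$.
\begin{enumerate}
\item There is a tame map $C\to\PP^1$ of degree $n$ if and only if $n\geq\tau(g)$.
\item There is a map $C\to\PP^1$ of degree $n$ all of whose ramification points have index $3$ if and only if $n\geq 2g+1$ and $n+g$ is odd.
\end{enumerate}
\end{theoremintro}

For each fixed $n$, the same then holds on a dense open subset of $\M_g$. The bound $n\geq 2g+1$ is a dimension count. The parity conditions come from an obstruction that applies to every ordinary curve, which we deduce from a formula of Serre \cite{Serre}.

\begin{theoremintro}\label{intro parity}
Let $C$ be an ordinary curve in characteristic $2$ and let $f\colon C\to\PP^1$ be tame. Then the number of points of $C$ with ramification index congruent to $\pm3$ modulo $8$ is even.
\end{theoremintro}

For existence we smooth admissible covers, as in \cite{MV,BW}. The \emph{excess} $n-2g-1$ of a cover is additive when two covers are glued at unramified points. As with the Brill--Noether number of a limit linear series \cite{EH}, and as in \cite{BH}, additivity and gluing at general points reduce the problem to a few base cases. In characteristic $2$ these come from explicit covers of degrees $4$ and $5$ on ordinary elliptic curves. Their complex counterparts were counted in \cite{FMNP}. In odd characteristic we avoid triple points by pairing the simple ramification points of the cover with ramification points on auxiliary rational curves.

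We do not treat wild covers. Nor do we treat genus $3$ in Theorem~\ref{intro groups}, where further groups appear over $\CC$.

\subsection*{Outline}
Section~\ref{sec background} collects the results we use on tame covers, admissible covers, theta characteristics and permutation groups. Section~\ref{sec elliptic} constructs the base cases in characteristic $2$. Section~\ref{sec gluing} gives a criterion for an admissible cover to smooth to a cover by the generic curve. In Section~\ref{sec two} we prove Theorems~\ref{intro parity} and~\ref{intro degrees}. In Section~\ref{sec odd} we construct alternating covers in characteristic different from $2$ and prove Theorem~\ref{intro groups}.

\section{Background}\label{sec background}

\subsection{Generic curves and tame covers}\label{subsec tame}
We fix a characteristic $p\geq 0$. Ground fields are algebraically closed and may be enlarged freely, and moduli stacks are taken over the prime field. A smooth curve of genus $g\geq 2$ is \emph{generic} if it maps to the generic point of $\M_g$, which is irreducible \cite{DM}. The same definition applies to pointed curves. A curve of genus $1$ is generic if its $j$-invariant is transcendental over the prime field, and $\PP^1$ is generic.

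A \emph{cover} is a finite, generically \'etale map $f\colon X\to\PP^1$ from a smooth projective curve, which is connected unless stated otherwise. It is \emph{tame} if no ramification index is divisible by $p$. The \emph{profile} of a branch point is the list of ramification indices greater than $1$ above it, and the \emph{type} of $f$ is the list of the profiles of its branch points. For example, type $(5)(3)^3$ means four branch points, one with profile $(5)$ and three with profile $(3)$.

We say that \emph{the generic curve has} a cover with given properties if some generic curve over some field has one. Having a tame cover of given degree and type is a constructible condition on $\M_g$. Hence it holds, or fails, for the generic curve exactly when it does so on a dense open set.

The monodromy group $G\subseteq S_n$ of a cover of degree $n$ is transitive. It is generated by the inertia groups, because $\PP^1$ is simply connected. In the tame case each inertia group is generated by a permutation whose nontrivial cycle lengths are given by the profile.

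We use Grothendieck's theory of tame covers \cite[Exp.~XIII]{SGA1} in the following form. Let $U\subseteq\PP^1_K$ be the complement of finitely many points.
\begin{itemize}
\item The tame fundamental group $\pi_1^t(U)$ is unchanged by extensions of algebraically closed fields.
\item Suppose $p>0$, and lift the removed points to the Witt ring $W=W(K)$, with fraction field $F$. There is a surjection $\pi_1(U_{\overline F})\to\pi_1^t(U)$ taking inertia groups to inertia groups. A tame cover that is \'etale over $U$ lifts to a cover $\mathcal C\to\PP^1_W$, with $\mathcal C$ smooth over $W$ and ramified along disjoint sections with the same indices. The monodromy of its geometric generic fiber is obtained by composing with this surjection.
\end{itemize}

\begin{lemma}\label{lem count}
A tame cover by a generic curve of genus $g\geq 2$ has at least $3g$ branch points.
\end{lemma}
\begin{proof}
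By the Riemann--Hurwitz formula there are $b\geq 3$ branch points. Move three of them to $0,1,\infty$. The cover is then defined over the algebraic closure of the field generated by the other $b-3$. Comparing transcendence degrees gives $b-3\geq 3g-3$.
\end{proof}

\subsection{Admissible covers}
Let $B$ be a nodal curve of arithmetic genus $0$ with some smooth points marked. A \emph{tame admissible cover} is a finite map $f\colon X\to B$ from a connected nodal curve with the following properties.
\begin{itemize}
\item The nodes of $X$ are exactly the points above the nodes of $B$.
\item At a node $x$, the map is formally $(u,v)\mapsto(u^{e_x},v^{e_x})$ with $p\nmid e_x$.
\item The map is tame above the marked points and \'etale above the other smooth points.
\end{itemize}
Its type is the list of profiles of the marked branch points. Such covers can always be smoothed.

\begin{theorem}[{\cite{Wewers}, see also \cite[\S3]{Mochizuki}}]\label{thm smoothing}
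Let $f\colon X\to B$ be a tame admissible cover over $K$, and let $R$ be a complete noetherian local ring with residue field $K$. Let $\mathcal B$ be a deformation over $R$ of the marked curve $B$, with local equation $uv=\lambda_q$ at the node $q$. For each node $x$ of $X$, let $\lambda_x\in R$ satisfy $\lambda_x^{e_x}=\lambda_{f(x)}$. Then $f$ extends to a family $\mathcal X\to\mathcal B$ of tame admissible covers of the same degree and type, in which $\mathcal X$ has local equation $uv=\lambda_x$ at $x$.
\end{theorem}

\subsection{Odd covers and theta characteristics}
Let $f\colon C\to\PP^1$ be a tame cover all of whose ramification indices $e_x$ are odd. Its monodromy group lies in $A_n$. Set
\[
D_f\coloneqq\sum_{x\in C}\frac{e_x-1}{2}\,x-f^*(\infty),\qquad \omega(f)\coloneqq\sum_{x\in C}\frac{e_x^2-1}{8}.
\]
Then $\operatorname{div}(df)=2D_f$, so $\calO_C(D_f)$ is a theta characteristic. The integer $(e^2-1)/8$ is odd exactly when $e\equiv\pm3\pmod 8$.

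Let $\widetilde A_n$ be the preimage of $A_n\subseteq \operatorname{SO}_n$ in $\operatorname{Spin}_n$. It is a central extension of $A_n$ by $\{\pm1\}$. An element $\sigma\in A_n$ of odd order has a unique lift $\widetilde\sigma$ of odd order.

\begin{theorem}[{Serre \cite{Serre}}]\label{thm Serre}
Let $f\colon C\to\PP^1$ be a cover over $\CC$ with odd ramification indices, and let $\sigma_1\cdots\sigma_b=1$ be its branch cycles. Then
\[
\widetilde\sigma_1\cdots\widetilde\sigma_b=(-1)^{\omega(f)+h^0(C,\calO_C(D_f))}.
\]
\end{theorem}

\subsection{Permutation groups}
By theorems of Jordan, a primitive subgroup of $S_n$ contains $A_n$ if it contains a $3$-cycle, or if $n\geq 9$ and it contains a product of two disjoint transpositions; see \cite[\S3.3]{DixonMortimer}.

\begin{lemma}\label{lem monodromy}
Let $f\colon C\to\PP^1$ be a tame cover of degree $n$. Its monodromy group is $A_n$ in each of the following cases.
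\begin{enumerate}
\item Every profile is $(3)$ or $(5)$, and at least one is $(3)$.
\item Every profile is $(2,2)$, $n\geq 9$, and $C$ is generic of genus at least $3$.
\end{enumerate}
\end{lemma}
\begin{proof}
The group lies in $A_n$, so by Jordan's theorems it suffices to show that it is primitive. Suppose it preserves a system of blocks of size $a$, where $1<a<n$. By transitivity, some inertia generator $\sigma$ moves a block.

In case (1), the support of the cycle $\sigma$ is then a union of at least two blocks. This is impossible, since its length is prime. In case (2), $\sigma$ moves at least $2a$ points, so $a=2$. Then $f$ factors through a separable map of degree $2$, and $C$ has an involution. But a generic curve of genus at least $3$ has no nontrivial automorphism, in any characteristic \cite{Poonen}.
\end{proof}

The next result depends on the classification of finite simple groups. We use it only for the necessity of the conditions in Theorem~\ref{intro groups}.

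\begin{theorem}[{\cite{GS}}]\label{thm GS}
In characteristic $0$, let $G\subseteq S_n$ be the monodromy group of a cover by a generic curve of genus $g\geq 4$. If $G$ is primitive, then $G=S_n$ and $2n\geq g+2$, or $G=A_n$ and $n\geq 2g+1$.
\end{theorem}

\section{Tame covers by elliptic curves in characteristic two}\label{sec elliptic}

In this section $p=2$, and we construct the two covers from which those in Theorem~\ref{intro degrees} will be assembled. Every ordinary elliptic curve, and in particular a generic one, has an equation
\[
E_a\colon\quad y^2+xy=x^3+a,\qquad a=1/j\neq 0.
\]

\begin{prop}\label{prop degree four}
The curve $E_a$ has a cover of degree $4$ and type $(3)^4$.
\end{prop}
\begin{proof}
Choose $c$ with $c^4=1/a$ and put $q=z^2+z+1$. Consider
\[
\Phi(z,t)\coloneqq(t^2+ct+1)z^4+ctz+t^2=(z+1)^4t^2+cz(z+1)q\,t+z^4 .
\]
We first identify the curve $\Phi=0$. Substituting $t=czqv/(z+1)^3$ turns the equation into
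\[
v^2+v=\varphi^2,\qquad \varphi\coloneqq\frac{z(z+1)}{cq}=\frac1c+\frac1{cq}.
\]
Choose constants $\kappa$ and $\zeta$ with $\kappa^2+\kappa=1/c$ and $\zeta^2+\zeta=1$. Set $w=v+\varphi+\kappa$ and $u=(z+\zeta)/(z+\zeta^2)$. Since $u+u^{-1}=1/q$, the equation becomes
\[
w^2+w=\frac{u+u^{-1}}{c}.
\]
Finally, $x=u/c$ and $y=xw+c^{-2}$ satisfy $y^2+xy=x^3+c^{-4}$. All these substitutions are birational, and the coefficients $(z+1)^4$ and $z^4$ of $\Phi$ are coprime. Hence $\Phi$ is irreducible, and the smooth model of $\Phi=0$ is $E_a$. The function $t$ has degree $4$ on it.

As $\partial\Phi/\partial z=ct$, the map $t$ is \'etale outside the fibers over $0$, $\infty$ and the two distinct roots of $t^2+ct+1$. We read off these fibers from the Newton polygon of $\Phi$ as a polynomial in $z$.
\begin{itemize}
\item At a root of $t^2+ct+1$, the coefficients of $z^4,z,1$ have valuations $1,0,0$. So three roots $z$ have valuation $-1/3$.
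\item At $t=0$ these valuations are $0,1,2$. So three roots $z$ have valuation $1/3$.
\item The identity $t^2\,\Phi(z+1,1/t)=\Phi(z,t)$ shows that $t=\infty$ has the same profile as $t=0$.
\end{itemize}
Thus each of the four points has profile $(3)$.
\end{proof}

\begin{prop}\label{prop degree five}
The curve $E_a$ has a cover of degree $5$ and type $(5)(3)^3$.
\end{prop}
\begin{proof}
Choose $b$ and $\gamma$ with $b^2=a=\gamma^2+\gamma$. Put $\beta=\gamma+b+1$ and
\[
f\coloneqq(x+1)y+\beta x^2+\gamma x .
\]
The only pole of $f$ is at the origin of $E_a$, and it has order $5$.

At an affine point with $x\neq0$, the function $x$ gives a local coordinate. Write $h'$ and $h^{[2]}$ for the first and second Hasse derivatives of $h$ with respect to $x$. These are the linear and quadratic Taylor coefficients of $h$. The equation of $E_a$ gives
\[
xy'+y=x^2,\qquad (y')^2+y'+xy^{[2]}=x,
\]
and therefore
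\begin{equation}\label{eq derivatives}
(y')^2+y'=x^2+\frac{b^2}{x^2},\qquad y^{[2]}=1+x+\frac{b^2}{x^3}.
\end{equation}
We have $f'=y+(x+1)y'+\gamma=y'+x^2+\gamma$. By \eqref{eq derivatives},
\[
f'(f'+1)=x^4+b^2+\frac{b^2}{x^2}=\frac{P(x)^2}{x^2},\qquad P(x)\coloneqq x^3+bx+b.
\]
Since $P=xP'+b$ and $b\neq 0$, the polynomial $P$ has three distinct nonzero roots. The involution $y\mapsto y+x$ exchanges $f'$ and $f'+1$. So above each root of $P$ there is exactly one zero of $f'$, and it has order $2$. At such a point $y'=x^2+\gamma$, whence
\[
f^{[2]}=y'+(x+1)y^{[2]}+\beta=b+\frac{b^2(x+1)}{x^3}=\frac{bP(x)}{x^3}=0 .
\]
The linear and quadratic Taylor coefficients of $f$ thus vanish there. The cubic one does not, because $f'$ has order exactly $2$. We have found three points of index $3$.

By the Riemann--Hurwitz formula there is no further ramification. The three points lie in distinct fibers because the degree is $5$.
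\end{proof}

\section{Gluing covers of generic curves}\label{sec gluing}

In this section $p$ is arbitrary. We give a criterion for the smoothing of an admissible cover to have generic source, and then apply it to covers glued from two pieces.

\begin{prop}\label{prop criterion}
Let $f\colon X\to B$ be a tame admissible cover with $X$ of arithmetic genus $g\geq2$. Suppose that $X$ consists of a stable curve $Y$ of genus $g$, with nodes $x_1,\dots,x_\delta$ where $\delta\geq0$, and of trees of rational curves each meeting $Y$ in one point. Assume that
\begin{enumerate}
\item[(a)] the nodes $f(x_1),\dots,f(x_\delta)$ of $B$ are distinct, and
\item[(b)] $Y$ maps to the generic point of a component of the locus of curves with $\delta$ nodes in $\Mbar_g$.
\end{enumerate}
Then the generic curve of genus $g$ has a tame cover of the same degree and type as $f$.
\end{prop}
\begin{proof}
Let $K$ be the ground field, and let $R$ be the power series ring over $K$ with one variable $s_q$ for each node $q$ of $B$. Let $N$ be the least common multiple of the indices $e_x$ at the nodes of $X$. Choose a deformation $\mathcal B$ of the marked curve $B$ with $\lambda_q=s_q^N$, and apply Theorem~\ref{thm smoothing} with $\lambda_x=s_{f(x)}^{N/e_x}$. The geometric generic fiber of the resulting family $\mathcal X\to\mathcal B$ is a tame cover of $\PP^1$ of the required degree and type. It remains to show that its source is generic.

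The stabilization of $\mathcal X$ has special fiber $Y$ and is isomorphic to $\mathcal X$ near each $x_i$. It defines a map $\Spec R\to\Mbar_g$, which we lift to an \'etale chart. Let $A$ be the local ring of the chart at the image of the closed point. By (b) and the local structure of the boundary \cite{DM}, the ring $A$ is regular of dimension $\delta$. Its maximal ideal is generated by the smoothing parameters $t_1,\dots,t_\delta$ of the nodes.

The homomorphism $A\to R$ sends $t_i$ to a unit times $\lambda_{x_i}$. By (a), the $\lambda_{x_i}$ are powers of distinct variables, so they form a regular sequence. Hence $A\to R$ is flat by the local criterion for flatness, and so it is injective. The generic point of $\Spec R$ therefore maps to the generic point of $\Mbar_g$.
\end{proof}

Most of our admissible covers arise as follows. Let $f_i\colon Z_i\to B_i\cong\PP^1$, for $i=1,2$, be tame covers of degrees $n_i$, possibly disconnected. Choose points $q_i\in B_i$, and let $B$ be the union of $B_1$ and $B_2$ with $q_1$ identified with $q_2$. Choose a \emph{matching}, that is, a bijection between a subset of $f_1^{-1}(q_1)$ and a subset of $f_2^{-1}(q_2)$. We require that matched points have equal ramification indices and that unmatched points are unramified.

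Identify the matched points. Attach a copy of $B_2$ at each unmatched point of $f_1^{-1}(q_1)$, and a copy of $B_1$ at each unmatched point of $f_2^{-1}(q_2)$. If the resulting curve is connected, it is a tame admissible cover of $B$ of degree
\begin{equation}\label{eq degree}
n_1+n_2-\sum e,
\end{equation}
where the sum runs over the indices of the matched pairs.

We always take $(f_1,q_1)$ and $(f_2,q_2)$ over subfields of the ground field that are algebraically independent over the prime field. We speak of gluing \emph{along general fibers} if each $q_i$ is transcendental over a field of definition of $f_i$. In that case $q_i$ is not a branch point. Moreover, a generic component of $Z_i$ of positive genus, marked at a point above $q_i$, is a generic pointed curve.

\begin{cor}\label{cor gluing}
Suppose that for $i=1,2$ the generic curve of genus $g_i$ has a tame cover of degree $n_i$ and type $T_i$, and that $g_1+g_2\geq2$.
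\begin{enumerate}
\item The generic curve of genus $g_1+g_2$ has a tame cover of degree $n_1+n_2-1$ whose type is the union of $T_1$ and $T_2$.
\item Suppose that $g_1=g_2=1$ and that both types contain the profile $(e)$. Then the generic curve of genus $2$ has a tame cover of degree $n_1+n_2-e$ whose type is the union of $T_1$ and $T_2$ with two copies of $(e)$ removed.
\end{enumerate}
\end{cor}
\begin{proof}
Let $Z_1,Z_2$ be the sources of the two covers. For (1), glue along general fibers and match one pair of points. For (2), take each $q_i$ with profile $(e)$ and match the two ramification points.

If both genera are positive, then $Y=Z_1\cup Z_2$ is a generic point of a boundary divisor of $\Mbar_{g_1+g_2}$. In case (2) this holds because a generic curve of genus $1$ is a generic pointed curve for every choice of marked point. If, say, $g_2=0$, take $Y=Z_1$. In all cases Proposition~\ref{prop criterion} applies with $\delta\leq1$.
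\end{proof}

\section{Degrees of tame maps in characteristic two}\label{sec two}

In this section $p=2$, so a cover is tame exactly when its ramification indices are odd. We first prove the parity obstruction, and then show that together with Lemma~\ref{lem count} it accounts for all missing degrees.

\begin{lemma}\label{lem lift}
Let $U\subsetneq\PP^1_K$ be a nonempty open set. Every continuous homomorphism $\rho\colon\pi_1^t(U)\to A_n$ lifts to a continuous homomorphism $\pi_1^t(U)\to\widetilde A_n$.
\end{lemma}
\begin{proof}
Since $U$ is affine, the Artin--Schreier sequence gives $H^2_{\text{\'et}}(U,\Z/2)=0$. The group $H^2(\pi_1(U),\Z/2)$ injects into this one. So $\rho$ lifts to a homomorphism $\widetilde\rho\colon\pi_1(U)\to\widetilde A_n$, which may be wildly ramified.

Let $q\in\PP^1\setminus U$ have local parameter $u$, and let $I_q$ be the absolute Galois group of $K((u))$. The group $\rho(I_q)$ has odd order, so its preimage in $\widetilde A_n$ is $\{\pm1\}\times\rho(I_q)$. Projection to the first factor gives a character $\chi_q\colon I_q\to\{\pm1\}$. It is the character of an equation $w^2+w=h_q$ with $h_q\in u^{-1}K[u^{-1}]$.

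There is a rational function $h$ on $\PP^1$ that is regular on $U$ and has polar part $h_q$ at every $q\notin U$. Let $\chi\colon\pi_1(U)\to\{\pm1\}$ be the character of $w^2+w=h$. Then $\chi\widetilde\rho$ is another lift of $\rho$. The image of every $I_q$ under it has odd order, so it factors through $\pi_1^t(U)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro parity}]
We must show that $\omega(f)$ is even. Suppose that it is odd. Lift $f$ to a cover $\mathcal C\to\PP^1_W$ as in Section~\ref{subsec tame}, and let $f_0\colon C_0\to\PP^1$ be the geometric generic fiber. Then $\omega(f_0)=\omega(f)$.

Apply Lemma~\ref{lem lift} to the monodromy of $f$ and compose with the specialization map. This lifts the monodromy of $f_0$ to $\widetilde A_n$ in such a way that all inertia groups have images of odd order. The cover $f_0$ and this lift are defined over a countable algebraically closed field, which we embed in $\CC$. The lift must send the standard generators of the topological fundamental group to the elements $\widetilde\sigma_i$. Hence $\widetilde\sigma_1\cdots\widetilde\sigma_b=1$.

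By Theorem~\ref{thm Serre}, $h^0(C_0,\calO(D_{f_0}))$ is odd, and in particular positive. The divisors $D_{f_0}$ and $D_f$ are the fibers of a single Cartier divisor on $\mathcal C$. By semicontinuity there is a nonzero rational function $s$ on $C$ with $\operatorname{div}(s)+D_f\geq0$. Then
\[
d(s^2f)=s^2\,df
\]
is a nonzero exact differential, and it is regular because $\operatorname{div}(df)=2D_f$. So the Cartier operator on $H^0(C,\Omega_C)$ is not injective, and $C$ is not ordinary.
\end{proof}

\begin{remark}
The hypothesis that $C$ is ordinary is needed. On the supersingular elliptic curve $y^2+y=x^3$, the function $y$ has type $(3)^3$.
\end{remark}

\begin{prop}\label{prop existence two}
Let $g\geq2$ and $n\geq\tau(g)$. The generic curve of genus $g$ has a tame cover of degree $n$ with monodromy group $A_n$ and type
\[
(3)^{n+g-1}\quad\text{if $n+g$ is odd},\qquad (5)(3)^{n+g-3}\quad\text{if $n+g$ is even}.
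\]
\end{prop}
\begin{proof}
The excess $\varepsilon=n-2g-1$ is additive under the gluing of Corollary~\ref{cor gluing}(1). We have the following tame covers by generic curves.
\begin{center}
\begin{tabular}{cccccl}
\toprule
 & genus & degree & type & excess & construction\\
\midrule
$\mathsf R$ & $0$ & $3$ & $(3)^2$ & $2$ & $z\mapsto z^3$\\
$\mathsf E$ & $1$ & $4$ & $(3)^4$ & $1$ & Proposition~\ref{prop degree four}\\
$\mathsf E'$ & $1$ & $5$ & $(5)(3)^3$ & $2$ & Proposition~\ref{prop degree five}\\
$\mathsf D$ & $2$ & $5$ & $(3)^6$ & $0$ & Corollary~\ref{cor gluing}(2) for $\mathsf E,\mathsf E$ and $e=3$\\
$\mathsf D'$ & $2$ & $6$ & $(5)(3)^5$ & $1$ & Corollary~\ref{cor gluing}(2) for $\mathsf E,\mathsf E'$ and $e=3$\\
\bottomrule
\end{tabular}
\end{center}
We glue them one at a time using Corollary~\ref{cor gluing}(1).

\textbf{Case I: $g$ is even.} Here $\varepsilon\geq0$. Start with $\mathsf D$ if $\varepsilon$ is even, and with $\mathsf D'$ if $\varepsilon$ is odd. Add $(g-2)/2$ copies of $\mathsf D$ and $\lfloor\varepsilon/2\rfloor$ copies of $\mathsf R$.

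\textbf{Case II: $g$ is odd.} Here $\varepsilon\geq1$. Start with $(g-1)/2$ copies of $\mathsf D$. Add $\mathsf E$ if $\varepsilon$ is odd, and $\mathsf E'$ if $\varepsilon$ is even. Then add $\lfloor(\varepsilon-1)/2\rfloor$ copies of $\mathsf R$.

In both cases the result has genus $g$ and excess $\varepsilon$, so it has degree $n$. The profile $(5)$ appears once if $\varepsilon+g$ is odd, that is, if $n+g$ is even, and it does not appear otherwise. The number of triple points is given by the Riemann--Hurwitz formula. The monodromy group is $A_n$ by Lemma~\ref{lem monodromy}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro degrees}]
If $n\geq 2g+1$ and $n+g$ is odd, then $n\geq\tau(g)$. So both existence statements follow from Proposition~\ref{prop existence two}.

Conversely, let $f$ be a tame cover of degree $n$ by a generic curve $C$. Each ramification point contributes at least $2$ to the Riemann--Hurwitz formula, so Lemma~\ref{lem count} gives
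\[
2n+2g-2=\sum_{x\in C}(e_x-1)\geq 6g.
\]
Thus $n\geq2g+1$, and equality forces all ramification points to have index $3$.

Whenever all ramification points have index $3$, there are $n+g-1$ of them. The generic curve is ordinary \cite{Koblitz}, so this number is even by Theorem~\ref{intro parity}. This proves (2). It also excludes $n=2g+1$ for odd $g$, which proves (1).
\end{proof}

\section{Alternating covers away from characteristic two}\label{sec odd}

In this section we realize the alternating groups using only ramification of index $2$, so that the construction works for every $p\neq2$, including $p=3$. Call a cover, possibly disconnected, \emph{paired} if every branch point has profile $(2,2)$. Over $\CC$, such covers of the general curve were studied in \cite{MV}.

\begin{lemma}\label{lem genus three}
For $p\neq 2$, the generic curve of genus $3$ has a paired cover of degree $7$.
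\end{lemma}
\begin{proof}
First, there is a cover $\PP^1\to\PP^1$ of degree $3$ and type $(2)^4$ whose branch points have transcendental cross-ratio. To see this, glue two double covers $\PP^1\to\PP^1$ at one pair of unramified points, and smooth the result over $K[[s]]$ by Theorem~\ref{thm smoothing}. The cross-ratio is nonconstant, since the four-pointed base degenerates to a boundary point of $\Mbar_{0,4}$.

Take three such covers $R_i\to B_i$, for $i=1,2,3$, with algebraically independent cross-ratios. Let $E_i\to B_i$ be the double cover with the same four branch points, and let $q_i$ be one of these points. The $j$-invariants of $E_1,E_2,E_3$ are algebraically independent.

Let $X_0\to B_0$ be the map $z\mapsto z^2+z^{-2}$ of $\PP^1$, which has degree $4$ and type $(2,2)^3$. Form $B$ by identifying its three branch points with $q_1,q_2,q_3$. Above $q_i$, the curve $X_0$ has two points of index $2$. Glue one of them to the point of $E_i$ above $q_i$, and the other to the ramification point of $R_i$ above $q_i$. At the remaining point of $R_i$ above $q_i$, attach a copy of the closure of $B\setminus B_i$, mapping isomorphically to its image.

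This is a tame admissible cover of $B$. Its degree is $4+3$ over $B_0$ and $2+3+2$ over each $B_i$. Its nine marked branch points all have profile $(2,2)$. Proposition~\ref{prop criterion} applies to the stable curve $Y=X_0\cup E_1\cup E_2\cup E_3$, whose three nodes lie above the three nodes of $B$.
\end{proof}

\begin{prop}\label{prop existence odd}
Let $p\neq2$, $g\geq4$ and $n\geq2g+1$. The generic curve of genus $g$ has a paired cover of degree $n$, and its monodromy group is $A_n$.
\end{prop}
\begin{proof}
We use three disconnected paired covers. Write $R(a,b)$ for the double cover of $\PP^1$ branched at $a$ and $b$. Let $H$ be a generic curve of genus $2$, viewed as a double cover with branch points $b_1,\dots,b_6$, and let $c$ be a seventh point. Put
\begin{align*}
\mathsf Z_2&\coloneqq R(0,\infty)\sqcup R(0,\infty),\\
\mathsf Z_4&\coloneqq H\sqcup R(b_1,b_2)\sqcup R(b_3,b_4)\sqcup R(b_5,b_6),\\
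\mathsf Z_5&\coloneqq H\sqcup R(b_1,c)\sqcup R(c,b_2)\sqcup R(b_3,b_4)\sqcup R(b_5,b_6).
\end{align*}
Thus $\mathsf Z_m$ is paired and has $m$ components, each of degree $2$.

\textbf{Genus four.} For $m\in\{4,5\}$, glue $\mathsf Z_4$ to an independent copy of $\mathsf Z_m$ along general fibers. Every component has two points in the chosen fiber. We can therefore choose the matching so that the $4+m$ components form a chain, alternating between the two sides, in which the two curves of genus $2$ are adjacent. There are $m+3$ matched pairs, so by \eqref{eq degree} the degree is
\[
8+2m-(m+3)=m+5.
\]
Apply Proposition~\ref{prop criterion} with $Y$ the union of the two curves of genus $2$. It follows that the generic curve of genus $4$ has paired covers of degrees $9$ and $10$.

\textbf{The inductive step.} Suppose that a generic curve $C$ of genus $g'\geq3$ has a paired cover of degree $n'\geq5$. Glue it to $\mathsf Z_m$ along general fibers, matching one point on each component of $\mathsf Z_m$ with a point of $C$. By \eqref{eq degree}, the degree becomes $n'+m$. Apply Proposition~\ref{prop criterion}, with $Y=C$ if $m=2$ and with $Y=C\cup H$ otherwise. We obtain paired covers by generic curves with genus and degree
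\[
(g',\,n'+2),\qquad (g'+2,\,n'+4),\qquad (g'+2,\,n'+5).
\]

Starting from $(4,9)$ and $(4,10)$, and from the pair $(3,7)$ of Lemma~\ref{lem genus three}, the last two moves reach $(g,2g+1)$ and $(g,2g+2)$ for every $g\geq4$. The first move then gives every $n\geq2g+1$. The monodromy group is $A_n$ by Lemma~\ref{lem monodromy}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro groups}]
The alternating groups in the statement occur by Propositions~\ref{prop existence two} and~\ref{prop existence odd}.

For the symmetric groups, let $p\neq2$ and $2n\geq g+2$. Write $g$ as a sum of $n-1$ integers from $\{0,1,2\}$, the first of which is $2$. Generic curves of these genera have tame covers of degree $2$. Gluing them by Corollary~\ref{cor gluing}(1) gives a cover of degree $n$ by the generic curve of genus $g$, in which every profile is $(2)$. Its monodromy group is transitive and generated by transpositions, so it is $S_n$.

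Conversely, let $G\subseteq S_n$ be the primitive monodromy group of a tame cover by a generic curve. If $p>0$, lift the cover to the Witt ring $W$, which does not change $G$. The classifying map from $\Spec W$ to the moduli stack over $\Z$ sends the closed point to the generic point of the fiber over $p$. The only other point that specializes to it is the generic point of the whole stack. So the lifted curve is generic in characteristic $0$.

By Theorem~\ref{thm GS}, either $G=S_n$ and $2n\geq g+2$, or $G=A_n$ and $n\geq2g+1$. If $p=2$, then $G\subseteq A_n$ because the inertia groups have odd order, and $n\geq\tau(g)$ by Theorem~\ref{intro degrees}.
\end{proof}

\end{document}
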